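# Bayesian Uncertainty Quantification for Community Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in the stochastic block model with unknown class proportions and edge probabilities, the posterior distribution of the entire partition is close in total variation to the true conditional distribution of the partition given the graph. For $n$ nodes, $K$ classes and signal-to-noise ratio $\Delta$, the expected distance is at most $CK^C(e^{-c\Delta}+n^{-c})$, at every edge density. Hence every credible set is an approximate confidence set of the same level, without enlargement, also far below the threshold for exact recovery. For fixed $K$ the condition $\Delta\to\infty$ is necessary, for this posterior and, locally uniformly in the parameter, for any other method. In the usual sparse model, all credible sets are therefore asymptotically valid if and only if the expected degree tends to infinity.

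## 1. Introduction

In the stochastic block model (SBM) of Holland et al. (1983), every node of a network carries a hidden class label, and edges appear independently with probabilities determined by the labels. Point estimation of the labels is well understood. The fraction of misclassified nodes can be made to vanish once the expected degree diverges, whereas recovering all labels requires a degree of order $\log n$ (Abbe and Sandon, 2015; Mossel et al., 2016; Zhang and Zhou, 2016). Between these two thresholds every estimator makes errors, and one would like to know how many, and where.

The Bayesian approach of Snijders and Nowicki (1997) and Nowicki and Snijders (2001) offers an answer in the form of a posterior distribution on partitions. Its frequentist theory has mostly concerned consistency. Van der Pas and van der Vaart (2018) related the posterior mode to the likelihood modularity of Bickel and Chen (2009), and proved it strongly consistent for degrees of larger order than $(\log n)^2$. Cerqueira and Leonardi (2023) reached the order $\log n$ for a variant of this estimator. Van der Pas and van der Vaart also raised the question studied here: can the posterior be used to quantify the uncertainty in the labels?

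The closest work on this question is by Kleijn and van Waaij (2018, 2021) and van Waaij and Kleijn (2020), for planted partition models with given edge probabilities. They show that credible sets are confidence sets when the posterior concentrates on the true partition. Otherwise they enlarge the credible set by a bound on the number of errors, or let the credible level tend to one quickly. These results derive from posterior concentration, and do not say whether a 95% credible set has coverage 95% when the posterior is spread out. There is reason for doubt. The partition has dimension $n$, and credible sets in high dimensions can have poor coverage (Freedman, 1999). Even in a regular finite mixture model, the posterior of the vector of latent labels stays at a positive Kullback–Leibler divergence from its true conditional law (Yamazaki, 2014).

In this paper we prove a Bernstein–von Mises type theorem for the partition, together with its converse. The posterior merges in total variation with the true conditional law of the partition as soon as a signal-to-noise ratio $\Delta$ tends to infinity, however slowly. Below the threshold for exact recovery neither law degenerates, and the theorem says that the posterior describes the remaining uncertainty correctly. Our bound is non-asymptotic. It covers sparse graphs, dense graphs with a weak signal, and a number of classes that grows like a small power of $n$. For a fixed number of classes and bounded $\Delta$, the conclusion fails, and no other method achieves it locally uniformly in the parameter.

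Section 2 contains the model. The main results are stated and discussed in Section 3, and are applied to credible sets and Bayes rules in Section 4. Section 5 lists limitations and open questions. The proofs are in the Appendix.

## 2. The Stochastic Block Model

Let $K\ge2$. The labels $Z_1,\dots,Z_n$ are i.i.d. on $\{1,\dots,K\}$ with distribution $\pi$. Given $Z$, the entries $A_{ik}$, $i<k$, of the symmetric adjacency matrix are independent Bernoulli variables with means $P_{Z_iZ_k}$, for a symmetric matrix $P$. Only $A$ is observed. We write $\theta=(\pi,P)$, and $\mathbb P_\theta$ for the law of $(Z,A)$.

For a labelling $e\in\{1,\dots,K\}^n$, let $n_a(e)$ be the size of class $a$. For $a\le b$, let $n_{ab}(e)$ be the number of pairs of nodes with labels $\{a,b\}$, and $O_{ab}(e)$ the number of edges among these pairs. The likelihood of $(e,A)$ is
$$p_\theta(e,A)=p_P(A\mid e)\prod_a\pi_a^{n_a(e)},\qquad p_P(A\mid e)=\prod_{a\le b}P_{ab}^{O_{ab}(e)}(1-P_{ab})^{n_{ab}(e)-O_{ab}(e)}.$$
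A *relabelling* of $e$ results from permuting the names of the classes. We identify the set $[e]$ of all relabellings with the partition defined by $e$. The Hamming distance is denoted by $d(e,z)$, and its minimum over the relabellings of $e$ by $d^*(e,z)$.

Put $\rho=\max_{a,b}P_{ab}$. For a constant $\Lambda\ge2$, let $\Theta(\Lambda)$ be the set of parameters with $\rho>0$ and
$$\frac1{\Lambda K}\le\pi_a\le\frac\Lambda K,\qquad \frac\rho\Lambda\le P_{ab}\le1-\frac1\Lambda\qquad\text{for all }a,b.$$
We assume neither assortativity nor full rank, and $K$ and $\theta$ may depend on $n$. The *signal-to-noise ratio* is
$$\Delta=\frac n\rho\,\min_{a\ne b}\sum_c\pi_c(P_{ac}-P_{bc})^2 .$$
Up to constants, this is the smallest Kullback–Leibler divergence between the connection patterns of a node in two different classes. Always $\Delta\le n\rho$.

If $P=\rho_nS$, with $\pi>0$ and $S>0$ fixed and the rows of $S$ distinct, then $\Delta$ is of the order of the expected degree $\lambda_n$. For $K$ equally likely classes with edge probability $p$ within and $q<p$ between classes, $\Delta=2n(p-q)^2/(Kp)$.

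## 3. Bayesian Approach to Uncertainty Quantification

### 3.1. The prior

We use the prior of van der Pas and van der Vaart (2018), with $K$ known. Independently,
$$\pi\sim\mathrm{Dir}(\alpha,\dots,\alpha),\qquad P_{ab}\sim\mathrm{Beta}(\beta_1,\beta_2),\quad a\le b,$$
for fixed $\alpha,\beta_1,\beta_2>0$. In particular, the prior is not adapted to the sparsity of the graph. Integrating out $\theta$ gives $p(e,A)=p(e)p(A\mid e)$, where
$$p(e)=\frac{\Gamma(\alpha K)\prod_a\Gamma(n_a(e)+\alpha)}{\Gamma(\alpha)^K\,\Gamma(n+\alpha K)},\qquad p(A\mid e)=\prod_{a\le b}\frac{B\bigl(O_{ab}(e)+\beta_1,\,n_{ab}(e)-O_{ab}(e)+\beta_2\bigr)}{B(\beta_1,\beta_2)}.\tag{1}$$
The posterior of the labelling is $p(e\mid A)\propto p(e,A)$. We write $\Pi_A$ for the posterior distribution of the partition $[e]$.

### 3.2. The oracle posterior

Let $\Pi_A^\theta$ be the conditional law of $[Z]$ given $A$ under $\mathbb P_\theta$. This is a frequentist object: it describes exactly what remains unknown about the communities after the graph has been seen. It is also the posterior of an oracle who knows $\theta$. We study
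$$D_n(\theta)=\mathbb E_\theta\|\Pi_A-\Pi_A^\theta\|,$$
where $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$ is the total variation distance.

### 3.3. Main results and assumptions

**Theorem 3.1 (calibration).** *There exist $c,C>0$, depending only on $\Lambda,\alpha,\beta_1,\beta_2$, such that for all $n$, $K$ and $\theta\in\Theta(\Lambda)$,*
$$D_n(\theta)\le CK^C\bigl(e^{-c\Delta}+n^{-c}\bigr).$$

**Theorem 3.2 (necessity).** *Let $K$ be fixed, and let $\theta_n\in\Theta(\Lambda)$ be such that $\Delta$ remains bounded.*

*(i) Then $\liminf_n D_n(\theta_n)>0$.*

*(ii) There exist $\theta_n'\in\Theta(2\Lambda)$, with $\mathbb P_{\theta_n}$ and $\mathbb P_{\theta_n'}$ mutually contiguous, such that for any data-dependent distributions $\mu_A$ on partitions,*
$$\liminf_{n\to\infty}\ \max_{\theta\in\{\theta_n,\theta_n'\}}\mathbb E_\theta\|\mu_A-\Pi_A^\theta\|>0.$$

Thus, for fixed $K$, we have $D_n(\theta_n)\to0$ if and only if $\Delta\to\infty$. In the model $P=\rho_nS$ this condition reads $\lambda_n\to\infty$. At bounded degree the distance does not vanish, but asymptotically it is exponentially small in the degree. For growing $K$ the distance tends to zero if $K\le n^{c'}$ and $\Delta\ge C'\log K$, for suitable constants $c',C'$.

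When $\lambda_n\gg\log n$, the conditional law of the labels is known to concentrate at the truth (Mariadassou and Matias, 2015), and the likelihood ratios behave as if the labels were observed (Bickel et al., 2013). The interest of Theorem 3.1 lies in the range $1\ll\Delta\ll\log n$, where there is no such concentration.

### 3.4. Connection with missing information

We outline the idea of the proof. Up to a factor that depends only on $A$, the ratio of the posterior to the oracle posterior is a smooth function of the standardized complete-data scores
$$T_a(e)=\frac{n_a(e)-n\pi_a}{\sqrt n},\qquad T_{ab}(e)=\frac{O_{ab}(e)-n_{ab}(e)P_{ab}}{n\sqrt\rho},\quad a\le b.\tag{2}$$
We collect these in a vector $T(e)$. The two posteriors are close if $T(Z)$ is nearly a function of $A$, that is, if the *missing information* (Louis, 1982) is small. Plugging in estimated labels does not show this. An estimator that misclassifies $\varepsilon n$ nodes may be off by $\varepsilon\sqrt n$ in $T$, and here $\varepsilon$ may tend to zero arbitrarily slowly.

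Instead we compare the maximum over labellings of the log likelihood with the maximum after adding a multiple $\tau T_j$ of a score. We take $\tau$ so large that the addition only just leaves the maximizer weakly consistent. The difference of the two maxima is a function of the data. It equals $\tau T_j(Z)$ plus a remainder that involves only the misclassified nodes. The remainder may have a large mean, but its *fluctuations* are of order $\sqrt\varepsilon\,\tau$, and only the fluctuations matter. The argument needs no decay of correlations in the posterior, which is why it applies at all densities.

## 4. Application

### 4.1. Credible sets

A credible set $\mathcal C(A)$ is a data-dependent set of partitions. As the posterior is discrete, we allow randomization to attain a given level exactly.

**Corollary 4.1.** *(i) Every credible set satisfies*
$$\mathbb E_\theta\Bigl|\mathbb P_\theta\bigl([Z]\in\mathcal C(A)\mid A\bigr)-\Pi_A\bigl(\mathcal C(A)\bigr)\Bigr|\le D_n(\theta).$$

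*(ii) Fix $K$ and $\gamma\in(0,1)$, and let $\theta_n\in\Theta(\Lambda)$. The coverage of every sequence of credible sets of level $1-\gamma$ tends to $1-\gamma$ if and only if $\Delta\to\infty$.*

The coverage in (i) is correct even conditionally on the observed graph. The result applies, for instance, to:

- highest posterior density sets, and the credible balls of Wade and Ghahramani (2018);
- credible intervals for the number of nodes that a given algorithm has misclassified;
- the statement that nodes selected after looking at the data belong to one community.

Highest posterior density sets are also essentially as small as possible. Indeed, any set with conditional coverage at least $1-\gamma+\|\Pi_A-\Pi_A^\theta\|$ has posterior mass at least $1-\gamma$. It therefore has at least as many elements as the smallest set of that posterior mass.

### 4.2. Bayes rules

**Corollary 4.2.** *For any loss function of an action and a partition with values in $[0,1]$, the risk of the Bayes rule under $\mathbb P_\theta$ exceeds the risk of the best rule that knows $\theta$ by at most $2D_n(\theta)$. Moreover, for fixed $K$ and $\theta_n\in\Theta(\Lambda)$, if some classifier equals $[Z]$ with probability tending to one, then so does the partition of the posterior mode $\arg\max_ep(e\mid A)$.*

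## 5. Discussion

Our coverage statements refer to the joint law of $(Z,A)$ in Section 2, with $\theta$ fixed and arbitrary. Kleijn and van Waaij treat a fixed labelling. When the posterior is spread out, no statement for all credible sets can hold in that setting, because a credible set may simply omit the given labelling.

The constants in Theorem 3.1 are not sharp, and the converse is proved only for fixed $K$. The converse concerns the worst credible set, and particular sets may well keep exact coverage at bounded $\Delta$. We have also taken $K$ to be known. With a prior on $K$, as in McDaid et al. (2013) or Geng et al. (2019), the bound holds after adding the expected posterior probability of a wrong $K$, which we have not studied.

## Appendix A. Proofs

We first prove Theorem 3.1, followed by its supporting lemmas, and then Theorem 3.2 and the corollaries.

The letters $c,C$ denote positive constants that depend only on $\Lambda,\alpha,\beta_1,\beta_2$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm, and $\|U\|_{\psi_p}=\inf\{u:\mathbb Ee^{|U/u|^p}\le2\}$ for the Orlicz norms. Recall that $\|UU'\|_{\psi_1}\le\|U\|_{\psi_2}\|U'\|_{\psi_2}$.

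By Stirling's formula, $\Gamma(x+\beta)\asymp x^xe^{-x}(x+1)^{\beta-1/2}$ for integers $x\ge0$, where $0^0=1$. Hence, for integers $0\le O\le N$,
$$B(O+\beta_1,N-O+\beta_2)\asymp\frac{(O+1)^{\beta_1-1/2}(N-O+1)^{\beta_2-1/2}}{(N+1)^{\beta_1+\beta_2-1/2}}\ \max_{0\le q\le1}q^O(1-q)^{N-O}.\tag{3}$$

### A.1. Calibration

Set
$$s=\min(\Delta,\log n),\quad \varepsilon=e^{-\kappa s},\quad L=\varepsilon ns,\quad r=5\sqrt L,\quad m=C_1\varepsilon n,\quad \tau=c_1\sqrt{ns}.$$
Here $c_1=1/(128\Lambda^2)$, and $C_1\ge3$ is fixed in Lemma A.1. The constant $\kappa\in(0,1/6]$ is taken smaller than finitely many constants appearing below, none of which depends on $\kappa$.

It suffices to prove that $D_n(\theta)\le CK^C\varepsilon^{1/4}$. Since $D_n\le1$, we may assume that $K^8\varepsilon\le c_0$ for a constant $c_0$ as small as we like. Because $\varepsilon\ge n^{-1/6}$, both $n$ and $s$ are then large, and $n\rho\ge\Delta\ge s\ge1$. Moreover, for a constant $\eta$ as small as we like,
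$$m\le\eta\,n/K,\qquad r\le\eta\sqrt n/K^2,\qquad K^2\log n+\varepsilon n\le\eta L.\tag{4}$$
We shall often use that, for any $z$,
$$\sum_ee^{-2\kappa s\,d(e,z)}\le(1+K\varepsilon^2)^n\le e^{\varepsilon n}.\tag{5}$$
Call $z$ *balanced* if $n/(2\Lambda K)\le n_a(z)\le2\Lambda n/K$ for all $a$. By (4), this holds whenever $\sum_aT_a(z)^2\le r^2$.

**Proof of Theorem 3.1.** Write $\mathbb P=\mathbb P_\theta$, and let $\bar{\mathbb P}$ be the Bayesian joint law of $(Z,A)$, with mass function (1).

*Step 1: naming the classes.* Under both laws, draw $\hat z$ from $p(\cdot\mid A)$, independently of $Z$ given $A$. Next choose $\tilde z$ uniformly among the relabellings of $\hat z$ that are closest to $Z$. Put $Y=(A,\tilde z)$. The same kernel is used under both laws, so
$$\bar{\mathbb P}(Z=e\mid Y)\propto W(e)\,\mathbb P(Z=e\mid Y),\qquad W(e)=\frac{p(e,A)}{p_\theta(e,A)}.$$

The prior is invariant under relabelling. Hence under $\bar{\mathbb P}$ the law of $(Z,\hat z,\tilde z)$ given $A$ does not change if one permutation is applied to both $Z$ and $\tilde z$. Given $(A,[Z],\hat z)$, the labelling $\tilde z$ is therefore uniform on $[\hat z]$. It follows that $\tilde z$ and $[Z]$ are independent given $A$, so that $\bar{\mathbb P}([Z]\in\cdot\mid Y)=\Pi_A$.

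On the other hand, $\Pi_A^\theta$ is the conditional mean of $\mathbb P([Z]\in\cdot\mid Y)$ given $A$. By convexity,
$$D_n(\theta)\le\mathbb E\|\bar\mu-\mu\|,\qquad\text{for }\bar\mu=\bar{\mathbb P}(Z\in\cdot\mid Y),\quad\mu=\mathbb P(Z\in\cdot\mid Y).$$
From now on all expectations are under $\mathbb P$.

*Step 2: localization.* The set
$$\mathcal N=\{e:\ d(e,\tilde z)\le2m,\ |T(e)|\le r\}$$
is a function of $Y$. Draw $e$ from $\bar\mu$, independently of $Z$ given $Y$. By Step 1, $[e]$ is a draw from $\Pi_A$, and $d(e,\tilde z)=d^*(e,\tilde z)$.

Since $\mathbb E|T(Z)|^2\le2$, we have $|T(Z)|^2\le L$ except with probability $2/L$. Apply Lemma A.1 to $\hat z$ and to $[e]$. Except with a further probability $2e^{-L/8}$, we find that $d(\tilde z,Z)\le m$, and that $e$ has a relabelling $e'$ with $d(e',Z)\le m$ and $|T(e')|\le r$.

On this event $Z\in\mathcal N$ and $e'\in\mathcal N$. Also $d(e,\tilde z)\le d(e',\tilde z)\le2m$, whence $d(e,e')\le4m$. All classes of $e'$ have more than $4m$ members, so $e=e'$. We conclude that
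$$\mathbb E\mu(\mathcal N^c)+\mathbb E\bar\mu(\mathcal N^c)\le C/L\le C\varepsilon.\tag{6}$$

*Step 3: comparison on $\mathcal N$.* For any positive function $f$ of $Y$,
$$\|\bar\mu-\mu\|\le\bar\mu(\mathcal N^c)+\mu(\mathcal N^c)+\int_{\mathcal N}|W/f-1|\,d\mu.\tag{7}$$
Indeed, the sum of the last two terms is the $L_1$-distance between $\mu$ and the measure $1_{\mathcal N}(W/f)\mu$. Normalizing this measure at most doubles that distance, and produces $\bar\mu(\cdot\mid\mathcal N)$.

Take $f=e^{w(\widehat T)}$, with $w$ from Lemma A.3 and $\widehat T$ from Lemma A.4, and put $R=|\widehat T-T(Z)|$. By these two lemmas,
$$U:=1_{\{Z\in\mathcal N\}}\bigl|\log W(Z)-w(\widehat T)\bigr|\le CK^C1_{\{Z\in\mathcal N\}}(1+|T(Z)|+R)R,$$
and $u:=\|U\|_{\psi_1}\le CK^C\varepsilon^{1/4}$. If $u>1$, there is nothing to prove. Otherwise, by convexity, the expectation of the last term of (7) is at most
$$\mathbb E(e^U-1)\le u\,\mathbb E(e^{U/u}-1)\le u.$$
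Together with (6), this proves the theorem. ∎

**Lemma A.1.** *Let $\sum_aT_a(z)^2\le L$. Given $Z=z$, with probability at least $1-e^{-L/8}$, a draw from $p(\cdot\mid A)$ has a relabelling $e$ with $d(e,z)\le m$ and $|T(e)|\le r$.*

*Proof.* For a symmetric matrix $Q$ with entries in $[0,1]$, let
$$h(e,Q)=\sum_{i<k}\Bigl(\sqrt{Q_{e_ie_k}}-\sqrt{P_{z_iz_k}}\Bigr)^2.$$
Let $\widehat Q(e)$ have entries $O_{ab}(e)/n_{ab}(e)$, with $0/0=0$. For given $e$, this matrix takes at most $n^{2K^2}$ values. We first bound the posterior probability that $h(e,\widehat Q(e))>L$, an event that is invariant under relabelling. Write $d=d(e,z)$.

Let $N(e)$ be the number of labellings with the same class sizes as $e$. Then $p(e)\le1/N(e)$, while $p(z)\ge n^{-CK}/N(z)$ by (1). Every labelling with the class sizes of $z$ is within distance $d$ of one with the class sizes of $e$. By (5), a ball of radius $d$ has at most $e^{2\kappa sd+\varepsilon n}$ elements. Hence
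$$p(e)/p(z)\le n^{CK}e^{2\kappa sd+\varepsilon n}.$$
Furthermore $p(A\mid e)\le p_{\widehat Q(e)}(A\mid e)$, and $p(A\mid z)\ge n^{-CK^2}p_P(A\mid z)$ by (3). For fixed $Q$, the Hellinger affinity satisfies
$$\mathbb E\Bigl[\sqrt{p_Q(A\mid e)/p_P(A\mid z)}\ \Big|\ Z=z\Bigr]\le e^{-h(e,Q)/2}.$$
If $h(e,Q)>L$ and $d=d^*(e,z)$, then Lemma A.2 and (4) give $h(e,Q)/2\ge L/4+csd$.

Now use $p(e\mid A)\le\sqrt{p(e,A)/p(z,A)}$. Sum over the values of $\widehat Q(e)$ and over the $e$ with $d=d^*(e,z)$, and multiply by $K!$. The expected posterior probability of the event is at most
$$n^{CK^2}e^{\varepsilon n/2-L/4}\sum_ee^{(\kappa-c)s\,d(e,z)}\le e^{-L/8},$$
by (4) and (5), provided $3\kappa\le c$.

Next suppose that $h(e,\widehat Q)\le L$ for $\widehat Q=\widehat Q(e)$, and relabel $e$ so that $d=d^*(e,z)$. By Lemma A.2, $d\le CL/\Delta\le C_1\varepsilon n=m$; this fixes $C_1$. It follows that
$$\sum_aT_a(e)^2\le(\sqrt L+2m/\sqrt n)^2\le4L.$$
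In each block of $e$, at least half of the pairs consist of two correctly labelled nodes. Therefore
$$\sum_{a\le b}n_{ab}(e)\Bigl(\sqrt{\widehat Q_{ab}}-\sqrt{P_{ab}}\Bigr)^2\le2L.$$
Each of these squares is at most $CK^2L/n^2\le1/n\le\rho$, so that $\widehat Q_{ab}\le4\rho$. Consequently $(\widehat Q_{ab}-P_{ab})^2\le9\rho\bigl(\widehat Q_{ab}^{1/2}-P_{ab}^{1/2}\bigr)^2$, and $\sum_{a\le b}T_{ab}(e)^2\le18L$. Thus $|T(e)|^2\le22L\le r^2$. ∎

The next lemma is a version of the usual argument for $k$-means; compare Lei and Rinaldo (2015).

**Lemma A.2.** *If $z$ is balanced, then $d^*(e,z)\le C(h(e,Q)+K^2)/\Delta$ for all $e$ and $Q$.*

*Proof.* Write $h=h(e,Q)$, and define vectors $x_a=(\sqrt{P_{az_k}})_k$ and $y_a=(\sqrt{Q_{ae_k}})_k$ in $\mathbb R^n$. Then
$$\sum_i|x_{z_i}-y_{e_i}|^2\le4h+K^2.$$
Indeed, the terms with $k\ne i$ sum to $2h$. A term with $k=i$ equals a term with $k\ne i$ in the same row, unless $i$ is the only node with its value of $(z_i,e_i)$, and there are at most $K^2$ such nodes.

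For $a\ne b$ we have $|x_a-x_b|^2\ge\Delta/(8\Lambda^2)$. Call node $i$ *bad* if $|x_{z_i}-y_{e_i}|^2\ge\Delta/(32\Lambda^2)$, and *good* otherwise. The number $n_0$ of bad nodes is at most $C(h+K^2)/\Delta$.

Let $E_a$ be the set of labels $e_i$ of the good nodes with $z_i=a$. These sets are disjoint, by the triangle inequality. At most $2\Lambda Kn_0/n$ of them are empty. As there are only $K$ labels, no more than that number have two or more elements, and the corresponding classes of $z$ contain at most $4\Lambda^2n_0$ nodes. Rename the label in $E_a$ as $a$ whenever $E_a$ is a singleton, and extend this to a permutation. This shows that $d^*(e,z)\le(1+4\Lambda^2)n_0$. ∎

**Lemma A.3.** *There is a deterministic function $w$ on the ball $\{|t|\le r\}$ such that $\log W(e)=w(T(e))$ whenever $|T(e)|\le r$, and $|\nabla w(t)|\le CK^C(1+|t|)$.*

*Proof.* Put $\nu_a=n\pi_a+\sqrt n\,t_a$. Put $N_{ab}=\nu_a\nu_b$ for $a<b$ and $N_{aa}=\nu_a(\nu_a-1)/2$. Since $\sum_an_a(e)=n$, formula (1) shows that for a suitable constant we may take
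$$w(t)=\text{const}+\sum_a\bigl[\log\Gamma(\nu_a+\alpha)-\nu_a\log(n\pi_a)\bigr]+\sum_{a\le b}F_{ab}(N_{ab},n\sqrt\rho\,t_{ab}).$$
Here, with $p=P_{ab}$ and $O=Np+u$,
$$F_{ab}(N,u)=\log B(O+\beta_1,N-O+\beta_2)-O\log p-(N-O)\log(1-p).$$
On the ball, (4) gives $\nu_a\asymp n/K$, $N\asymp n^2/K^2$ and $|u|\le\frac12N\min(p,1-p)$.

For $x\ge1$ and fixed $\beta>0$, the digamma function at $x+\beta$ equals $\log x+\mathcal O(1/x)$. Hence the first sum has partial derivatives $\mathcal O(K(1+|t|))$, and
$$\partial_uF_{ab}=\log\Bigl(1+\frac u{Np}\Bigr)-\log\Bigl(1-\frac u{N(1-p)}\Bigr)+\mathcal O\Bigl(\frac1{N\rho}\Bigr)=\mathcal O\Bigl(\frac{|u|+1}{N\rho}\Bigr),$$
$$\partial_NF_{ab}=p\log\Bigl(1+\frac u{Np}\Bigr)+(1-p)\log\Bigl(1-\frac u{N(1-p)}\Bigr)+\mathcal O\Bigl(\frac1N\Bigr)=\mathcal O\Bigl(\frac{u^2}{N^2\rho}+\frac1N\Bigr).$$
Multiply the first expression by $\partial u/\partial t_{ab}=n\sqrt\rho$, and the second by $\partial N/\partial t_a=\mathcal O(n^{3/2})$. Because $|t|\le\sqrt n$, both products are $\mathcal O(K^4(1+|t|))$. ∎

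We turn to the main step. Let $j$ range over the coordinates of $T$ and an extra index $0$, with $T_0=0$. Put
$$\ell_j(e)=\log p_P(A\mid e)+\tau T_j(e).$$
Given $Z=z$, let $X(e)=\ell_j(e)-\ell_j(z)$. Then
$$X(e)=\sum_{i<k}x_{ik}(e)+\sum_iy_i(e),\tag{8}$$
where $x_{ik}(e)=\phi(e_i,e_k,A_{ik})-\phi(z_i,z_k,A_{ik})$ and
$$\phi(a,b,u)=u\log P_{ab}+(1-u)\log(1-P_{ab})+c_1\sqrt{\tfrac s{n\rho}}\;1_{\{j\text{ is the block }\{a,b\}\}}(u-P_{ab}),$$
$$y_i(e)=c_1\sqrt s\,\bigl(1_{\{j\text{ is the class }e_i\}}-1_{\{j\text{ is the class }z_i\}}\bigr).$$
With $\delta_{ik}=P_{e_ie_k}-P_{z_iz_k}$, define
$$v_{ik}(e)=\frac{\delta_{ik}^2}\rho+\frac sn1_{\{e_i\ne z_i\text{ or }e_k\ne z_k\}},\qquad V(e)=\sum_{i<k}v_{ik}(e).$$
We also use these formulas for graphs with $n-1$ nodes, keeping all constants unchanged. In both cases $V(e)\ge s\,d(e,z)/3$, so that $V(e)\le L$ implies $d(e,z)\le m$. Finally, set
$$G_j=\max_{e:\,d(e,z)\le5m}X(e),\qquad G_j^\circ=\max_{e:\,V(e)\le L}X(e),\qquad g_j(z)=\mathbb E[G_j\mid Z=z].$$
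Then $G_j\ge G_j^\circ\ge0$, and $g_j(z)$ depends only on the class sizes of $z$.

**Lemma A.4.** *There is a function $\widehat T$ of $Y$ with $|\widehat T|\le r$ such that*
$$\bigl\|1_{\{Z\in\mathcal N\}}|\widehat T-T(Z)|\bigr\|_{\psi_2}\le CK^C\varepsilon^{1/4}.$$
*Moreover, $\|1_{\{Z\in\mathcal N\}}|T(Z)|\|_{\psi_2}\le CK^2$.*

*Proof.* Bernstein's inequality gives $\mathbb P(|T_j(Z)|>x)\le2e^{-cx^2}$ for $x\le\sqrt n$. This implies the second assertion, as $r\le\sqrt n$.

Fix a labelling $z^\circ$ with $|n_a(z^\circ)-n\pi_a|\le1$ for all $a$. Define
$$M_j=\max_{e:\,d(e,\tilde z)\le3m}\ell_j(e)-g_j(z^\circ),\qquad \widetilde T_j=\frac{M_j-M_0}\tau .$$
These are functions of $Y$. They also depend on $\theta$, which is harmless. Let $\widehat T$ be the projection of $\widetilde T$ onto the ball of radius $r$.

Suppose that $Z\in\mathcal N$. Then $Z$ is balanced, and the ball of radius $3m$ around $\tilde z$ lies between the balls of radii $m$ and $5m$ around $Z$. Therefore
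$$G_j^\circ\le M_j+g_j(z^\circ)-\ell_j(Z)\le G_j .$$
Let $\zeta_j=\max\{|G_j-g_j(Z)|,|G_j^\circ-g_j(Z)|\}$. By Lemma A.6,
$$|g_j(Z)-g_j(z^\circ)|\le CK^2\frac L{\sqrt n}(1+|T(Z)|)\le CK^2\tau\sqrt\varepsilon\,(1+|T(Z)|).$$
Since $\ell_j(Z)-\ell_0(Z)=\tau T_j(Z)$, it follows that
$$|\widetilde T_j-T_j(Z)|\le\frac{\zeta_j+\zeta_0}\tau+CK^2\sqrt\varepsilon\,(1+|T(Z)|).$$

As $|T(Z)|\le r$, we have $|\widehat T-T(Z)|\le\min\{|\widetilde T-T(Z)|,2r\}$. It thus remains to bound the variables $\min\{\zeta_j/\tau,2r\}$. For $x\le2r$ and balanced $z$, Lemma A.5 gives
$$\mathbb P(\zeta_j>\tau x\mid Z=z)\le C\exp\Bigl(-cx^2\min\Bigl\{\frac{\tau^2}L,\frac\tau{2r}\Bigr\}\Bigr)\le Ce^{-cx^2/\sqrt\varepsilon}.$$
Hence $\|1_{\{Z\in\mathcal N\}}\min\{\zeta_j/\tau,2r\}\|_{\psi_2}\le C\varepsilon^{1/4}$. Summing over $j$ completes the proof. ∎

In the next two lemmas we condition on $Z=z$ and drop the index $j$.

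**Lemma A.5.** *Let $z$ be a labelling of $n$ or $n-1$ nodes with all class sizes at least $n/(4\Lambda K)$. Let $e^*$ be a maximizer in the definition of $G$. Then $\mathbb EV(e^*)\le CL$, and for $y\ge0$,*
$$\mathbb P\bigl(\max\{|G-g(z)|,|G^\circ-g(z)|\}>y\bigr)\le Ce^{-c\min(y^2/L,\,y)}.$$

*Proof.* Write $x_{ik}=\mathbb Ex_{ik}+\xi_{ik}(A_{ik}-P_{z_iz_k})$. Because $\rho/\Lambda\le P_{ab}\le1-1/\Lambda$ and $s\le n\rho$,
$$|\xi_{ik}|\le C,\qquad\rho\,\xi_{ik}^2\le Cv_{ik},\qquad|\mathbb Ex_{ik}|\le Cv_{ik}.\tag{9}$$
Consequently, for $|u|\le1$ and weights $\omega_{ik}\in[0,2]$,
$$\log\mathbb E\exp\Bigl(u\sum_{i<k}\omega_{ik}\xi_{ik}(e)(A_{ik}-P_{z_iz_k})\Bigr)\le Cu^2V(e).\tag{10}$$

*Drift.* Let $d=d(e,z)\le5m$ and $V_0=\sum_{i<k}\delta_{ik}^2/\rho$. Each class contains at least $n/(8\Lambda K)$ correctly labelled nodes. Pairing these with the $d$ mislabelled nodes gives $V_0\ge\Delta d/(8\Lambda^2)\ge sd/(8\Lambda^2)$. In particular $V\le V_0+sd\le CV_0$.

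The Kullback–Leibler divergence between the two Bernoulli laws of a pair is at least $\delta_{ik}^2/(2\rho)$. The added term in $\phi$ contributes at most
$$c_1\sqrt{s/(n\rho)}\,|\delta_{ik}|\le\delta_{ik}^2/(4\rho)+c_1^2s/n$$
to $\mathbb Ex_{ik}$, and this concerns at most $nd$ pairs. Thus, by the choice of $c_1$,
$$\mathbb EX(e)\le-V_0/4+c_1^2sd+c_1\sqrt s\,d\le-V_0/8\le-cV(e).$$
Combined with (10), this gives constants $u_0,c_2>0$ with $\mathbb Ee^{u_0X(e)}\le e^{-2c_2V(e)}$. A union bound and (5) now show that, for $6\kappa\le c_2$ and $v,y\ge0$,
$$\mathbb P\bigl(\exists e:\ d(e,z)\le5m,\ V(e)>v,\ X(e)\ge y\bigr)\le e^{\varepsilon n-c_2v-u_0y}.$$
As $X(e^*)\ge0$, the case $y=0$ gives $\mathbb EV(e^*)\le CL$. The case $v=L$ gives $\mathbb P(G-G^\circ>y)\le e^{-u_0y}$, and hence $\mathbb EG-\mathbb EG^\circ\le C$. It remains to prove that $G^\circ$ concentrates around its mean.

*Concentration.* We use the entropy method, as in the exponential Efron–Stein inequality of Boucheron et al. (2003). Let
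$$\Xi=\max_{e:\,V(e)\le L}\sum_{i<k}\xi_{ik}(e)^2(A_{ik}+\rho).$$
By (5), the maximum is over at most $e^L\sum_ee^{-V(e)}\le e^{L+\varepsilon n}$ labellings. By (9), it follows that $\log\mathbb Ee^\Xi\le CL$.

Let $G^\circ_{ik}$ be the value of $G^\circ$ after $A_{ik}$ is replaced by an independent copy. Then $|G^\circ-G^\circ_{ik}|\le C$. Evaluating at a maximizer for $G^\circ$ shows that $\sum_{i<k}\mathbb E[(G^\circ-G^\circ_{ik})_+^2\mid A]\le\Xi$.

Write $\mathrm{Ent}(F)=\mathbb EF\log F-\mathbb EF\log\mathbb EF$. By the subadditivity of entropy (Boucheron et al., 2013, Chapter 4) and the bound $\mathrm{Ent}(e^f)\le\mathrm{Cov}(f,e^f)$ in each coordinate, for $|u|\le1$,
$$\mathrm{Ent}(e^{uG^\circ})\le\sum_{i<k}\mathbb E\Bigl[u(G^\circ-G^\circ_{ik})_+\bigl(e^{uG^\circ}-e^{uG^\circ_{ik}}\bigr)\Bigr]\le Cu^2\,\mathbb E[\Xi e^{uG^\circ}].$$
The duality formula for entropy gives
$$\mathbb E[\Xi e^{uG^\circ}]\le\mathrm{Ent}(e^{uG^\circ})+\mathbb Ee^{uG^\circ}\log\mathbb Ee^\Xi.$$
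For $|u|\le c$ we conclude that $\mathrm{Ent}(e^{uG^\circ})\le CLu^2\,\mathbb Ee^{uG^\circ}$. This says that $u^{-1}\log\mathbb Ee^{uG^\circ}$ has derivative at most $CL$. Integration yields $\log\mathbb Ee^{u(G^\circ-\mathbb EG^\circ)}\le CLu^2$ for $|u|\le c$, and Chernoff's bound finishes the proof. ∎

**Lemma A.6.** *For balanced labellings $z$ and $z'$,*
$$|g(z)-g(z')|\le CK\frac Ln\sum_a|n_a(z)-n_a(z')|.$$

*Proof.* We can pass from one vector of class sizes to the other by moving single nodes, staying balanced throughout. It therefore suffices to show that $|g(z)-g(z^{-i})|\le CKL/n$, where $z^{-i}$ results from deleting node $i$. Let $a=z_i$. Let $G^{-i}$ be the maximum for the graph without node $i$, and let $X^i(e)=\sum_{k\ne i}x_{ik}(e)+y_i(e)$ collect the terms of (8) that involve $i$.

*Upper bound.* Restricting $e^*$ to the other nodes shows that $G\le G^{-i}+X^i(e^*)$. The value $g(z^{-i})$ is the same for all nodes $i$ of class $a$. Summing over these nodes gives
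$$n_a(z)\bigl(g(z)-g(z^{-i})\bigr)\le\mathbb E\sum_{i:z_i=a}X^i(e^*).$$
By (9), we have $\sum_{i:z_i=a}X^i(e)\le CV(e)+\Sigma(e)$, where $\Sigma(e)$ is the weighted sum in (10) with $\omega_{ik}=1_{\{z_i=a\}}+1_{\{z_k=a\}}$. By Jensen's inequality, (10) and (5), for large enough $C$,
$$\mathbb E\max_e\bigl(\Sigma(e)-CV(e)\bigr)\le\log\sum_ee^{-V(e)}\le\varepsilon n.$$
Hence $\mathbb E\sum_{i:z_i=a}X^i(e^*)\le C\,\mathbb EV(e^*)+\varepsilon n\le CL$. Division by $n_a(z)$ gives the upper bound.

*Lower bound.* Let $\bar e$ be a maximizer for $G^{-i}$, extended by $\bar e_i=a$. Then $G\ge G^{-i}+X^i(\bar e)$. The edges at node $i$ are independent of $\bar e$, so (9) gives
$$\mathbb EX^i(\bar e)\ge-C\,\mathbb E\sum_{k\ne i}v_{ik}(\bar e).$$
Only mislabelled nodes $k$ contribute to this sum. The sum is unchanged if $i$ is replaced by any other correctly labelled node of class $a$. There are at least $n/(4\Lambda K)$ such nodes, and the pairs that they contribute are distinct. Hence the sum is at most $CK/n$ times the value of $V(\bar e)$ on the graph without $i$. That value has mean at most $CL$, by Lemma A.5. ∎

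### A.2. Necessity

We perturb the labels while keeping the graph fixed, in a way that cannot be detected with certainty but changes the likelihood by a large factor. Undetectable perturbations are used in a similar way by Chatterjee (2019) to bound fluctuations from below.

**Proof of Theorem 3.2.** Constants may now also depend on $K$ and on the bound for $\Delta$, but not on the number $M$ below. Write $\theta=\theta_n$. Let $a,b$ attain the minimum in the definition of $\Delta$, with $\pi_a\le\pi_b$. Then $\delta=\max_c|P_{ac}-P_{bc}|$ satisfies $\delta^2\le C\rho/n$.

Fix a large number $M$, and put $q=M/\sqrt n$. Generate $(Z,A)$ from $\mathbb P_\theta$. Form $Z'$ by moving each node of class $a$ to class $b$ independently with probability $q$, and let $U$ be the set of moved nodes. Let $\pi'$ be the law of $Z_1'$, and let $P'_{cd}$ be the probability that $A_{12}=1$ given $Z_1'=c$ and $Z_2'=d$. For large $n$, the parameter $\theta'=(\pi',P')$ belongs to $\Theta(2\Lambda)$.

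*Step 1: contiguity.* We have $|\pi'-\pi|\le Cq$ and $|P'_{cd}-P_{cd}|\le Cq\delta$. Since $nq^2+n^2q^2\delta^2/\rho\le CM^2$, the likelihood ratios between $\mathbb P_\theta$ and $\mathbb P_{\theta'}$ have bounded second moments. These laws are therefore mutually contiguous.

We claim that the law of $(Z',A)$ is contiguous to $\mathbb P_\theta$ as well. The likelihood ratio of the labels again has bounded second moment. Given $Z'$, the set $U$ contains each node labelled $b$ independently, with probability at most $q$. Given also $U$, the edge probabilities differ from $P_{Z'_iZ'_k}$ by at most $2\delta$, and only on pairs that meet $U$.

Let $\mathcal L_U$ be the corresponding likelihood ratio with respect to $p_P(\cdot\mid Z')$. For two sets $U$ and $U'$, at most $n|U\cap U'|+|U||U'|$ pairs meet both. Hence, under $p_P(\cdot\mid Z')$,
$$\mathbb E\,\mathcal L_U\mathcal L_{U'}\le\exp\bigl(C|U\cap U'|+C|U||U'|/n\bigr).$$
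Restrict the mixture over $U$ to $|U|\le2M\sqrt n$, which has probability tending to one. The restricted mixture has second moment at most $e^{4CM^2}(1+q^2e^C)^n$, uniformly in $Z'$. This is bounded, which proves the claim.

*Step 2: the likelihood changes.* Let $\hat p(e,A)=\sup_\vartheta p_\vartheta(e,A)$. Let $p^{\rm sym}_\vartheta(e,A)$ be the average of $p_{\sigma\vartheta}(e,A)$ over the permutations $\sigma$ of the classes. Define
$$J_\vartheta(e)=\log\frac{\hat p(e,A)}{p_\vartheta(e,A)},\qquad H_\vartheta(e)=\log\frac{\hat p(e,A)}{p^{\rm sym}_\vartheta(e,A)}.$$
Then $\min_\sigma J_{\sigma\vartheta}\le H_\vartheta\le J_\vartheta+\log K!$.

The quantity $J_\vartheta(e)$ is a sum of Kullback–Leibler divergences between empirical and model frequencies, multiplied by the numbers of trials. Bounding these by $\chi^2$-divergences gives $\mathbb EJ_\theta(Z)\le C$.

The same argument gives $\mathbb EJ_{\theta'}(Z')\le C$ for large $n$. Indeed, given $Z'$, the variable $A_{ik}$ has mean $P'_{Z_i'Z_k'}$. Disjoint pairs are independent, and pairs that share a node have covariance at most $q\delta^2$. Thus $O_{cd}(Z')$ has conditional variance at most $n_{cd}(Z')(\rho+2nq\delta^2)\le2n_{cd}(Z')\rho$.

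Order the classes by decreasing $\pi$, with $b$ before $a$, and consider the set of classes up to and including $b$. Its mass under $\pi'$ exceeds its mass under any $\sigma\pi$ by at least $q\pi_a$. Hence $\|\pi'-\sigma\pi\|\ge cM/\sqrt n$ for every $\sigma$. The class frequencies of $Z$ and $Z'$ have expected distance at most $C/\sqrt n$ from $\pi$ and $\pi'$, respectively. By the inequalities of Markov and Pinsker, with probability at least $3/4$ for large $n$,
$$\max\{H_\theta(Z),H_{\theta'}(Z')\}\le C,\qquad\min\{H_\theta(Z'),H_{\theta'}(Z)\}\ge cM^2-C.\tag{11}$$

Next consider $\omega(e)=p(e,A)/\hat p(e,A)$. By (1) and (3), up to bounded factors and a factor that depends only on $n$, this is a product of fixed powers of $n_c(e)+1$, $n_{cd}(e)+1$, $O_{cd}(e)+1$ and $n_{cd}(e)-O_{cd}(e)+1$. Each of these changes by a factor $1+o_P(1)$ when $Z$ is replaced by $Z'$. For the edge counts, this follows because $\mathcal O_P(n^{3/2}\rho)$ edges meet $U$, while $1/(O_{cd}(Z)+1)=\mathcal O_P(1/(n^2\rho))$. For the other quantities it follows from $|U|=\mathcal O_P(\sqrt n)$. Hence, with probability tending to one,
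$$\omega(Z')/\omega(Z)\ge c.\tag{12}$$

*Step 3: conclusion.* For any distribution $\mu_A$,
$$\mathbb E_\vartheta\Bigl|\frac{\mu_A([Z])}{\Pi_A^\vartheta([Z])}-1\Bigr|=2\,\mathbb E_\vartheta\|\mu_A-\Pi_A^\vartheta\|.\tag{13}$$

(i) Suppose that $D_n(\theta)\to0$ along a subsequence. By (13) and Step 1, the ratio $\Pi_A([e])/\Pi_A^\theta([e])$ tends to one in probability, both at $e=Z$ and at $e=Z'$. Up to a factor that depends only on $A$, this ratio equals $\omega(e)e^{H_\theta(e)}$. By (11) and (12), its value at $Z'$ is at least $e^{cM^2-C}$ times its value at $Z$, with probability at least $1/2$. For large $M$ this is a contradiction.

(ii) Suppose that the maximum in the theorem tends to zero along a subsequence. By (13), applied to $\theta$ and to $\theta'$, and by Step 1, the ratio $\Pi_A^{\theta'}([e])/\Pi_A^\theta([e])$ tends to one in probability, both at $e=Z$ and at $e=Z'$. Up to a factor that depends only on $A$, it equals $e^{H_\theta(e)-H_{\theta'}(e)}$. For large $M$ this contradicts (11). ∎

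### A.3. Credible sets and Bayes rules

**Proof of Corollary 4.1.** Part (i) follows from the definition of total variation. Together with Theorem 3.1, it gives the sufficiency in (ii).

For the necessity, let $E$ be the set of partitions to which $\Pi_A$ gives more mass than $\Pi_A^\theta$. Include a partition $x$ in the credible set with probability
$$1-\gamma+\min(\gamma,1-\gamma)\bigl(1_E(x)-\Pi_A(E)\bigr)\in[0,1].$$
This set has credible level $1-\gamma$ and coverage $1-\gamma-\min(\gamma,1-\gamma)D_n(\theta)$. If $\Delta$ does not tend to infinity, apply Theorem 3.2(i) along a subsequence on which it is bounded. ∎

**Proof of Corollary 4.2.** For every action, the expected losses under $\Pi_A$ and $\Pi_A^\theta$ differ by at most $\|\Pi_A-\Pi_A^\theta\|$. Applying this to the Bayes rule and to the best rule gives the first assertion.

Suppose that some classifier equals $[Z]$ with probability tending to one. If $\Delta$ were bounded along a subsequence, then by Step 1 of the proof of Theorem 3.2 the classifier would also equal $[Z']$ with probability tending to one. This is impossible, since $[Z']\ne[Z]$ with probability tending to one. Hence $\Delta\to\infty$ and $D_n(\theta_n)\to0$.

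The existence of the classifier implies that $\Pi_A^{\theta_n}([Z])\to1$ in probability, and so $\Pi_A([Z])\to1$ in probability. Once $\Pi_A([Z])/K!>1-\Pi_A([Z])$, the posterior mode is a relabelling of $Z$. ∎
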